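\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\prof}{\textnormal{\textsf{profit}}}
\newcommand{\hedge}{\textnormal{\textsc{Hedge}}\xspace}
\newcommand{\hier}{\textnormal{\textsc{Hier-Mech}}\xspace}
\newcommand{\flow}{\textnormal{\textsc{Flow-Mech}}\xspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Bilateral Trade against a Smooth Adversary, without Chaining}
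\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broker repeatedly chooses a truthful mechanism for a seller and a buyer, and
wants to earn almost as much as the best fixed mechanism. Di Gregorio,
D\"utting, Fusco, and Schwiegelshohn proved that regret
$\frac{20}{\sigma}\sqrt T\log T$ is achievable against a $\sigma$-smooth
adversary. Their proof chains exponentially many learners along a tree of nets.

We give a short, self-contained proof of this guarantee that uses one grid and
one learner. A grid mechanism is a lattice path. We split its profit among its
edges so that the share of an edge decays inversely with its distance from the
valuations. The textbook second-order bound for entropic regularization then
gives the result. The same proof yields a polynomial-time algorithm, and regret
$\tilde O(\sqrt{T/\sigma})$ when $\sigma$ is known.
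\end{abstract}

\section{Introduction}

A mechanism for bilateral trade collects bids from a seller and a buyer, decides
whether the good changes hands, and sets a price for each side \citep{MS83}. The
broker who runs it keeps the difference between the two prices. In the online
problem, the broker meets a new pair of agents in each of $T$ rounds, and
competes with the best truthful mechanism in hindsight.

Regret $\tilde O(\sqrt T)$ is possible for i.i.d.\ valuations, while linear
regret is unavoidable for arbitrary ones \citep{DDFS25}. A $\sigma$-smooth
adversary may change the distribution in every round, but must keep its density
below $1/\sigma$. For this adversary, the main theorem of
\citet[Theorem~1]{DDFS26} gives an algorithm that does not know $\sigma$ and has
regret
\begin{equation}\label{eq:target}
    R_T\le \frac{20}{\sigma}\sqrt T\log T.
\end{equation}
The same paper shows that the exponent of $T$ is optimal. Its proof of
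\eqref{eq:target}, the only one we are aware of, works at $\Theta(\log T)$ scales
simultaneously. We show that a single scale is enough.

\subsection{Our Result}

We prove \eqref{eq:target}, with $16$ in place of $20$, in the same model,
against the same benchmark, and again without knowledge of $\sigma$
(Theorem~\ref{thm:main}). The algorithm is part of the simplification. We replace
the algorithm \hier of \citet{DDFS26} with a standard method for online shortest
paths, whose instantiation we call \flow. The argument consists of four short
lemmas, all proved below, and relies on no outside regret bound or covering
estimate.

\citet{DDFS26} ask whether their $\exp(\sqrt T)$ running time can be avoided, and
whether the dependence on $\sigma$ can be tightened. Our proof bears on both
questions. \flow runs in polynomial time (Appendix~\ref{app:time}), and tuning
its grid to $\sigma$ gives regret $\tilde O(\sqrt{T/\sigma})$. The proof also
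covers adaptive adversaries and the joint ads problem
(Corollary~\ref{cor:ads}).

\subsection{Technical Challenges}

\xhdr{Too Many Paths.} Restricting to mechanisms bounded by a path in the
$n\times n$ grid costs $O(T/(\sigma n))$. There are $2^{\Theta(n)}$ paths, so
running \hedge on them costs a further $O(\sqrt{nT})$, and the best choice of $n$
gives $T^{2/3}$. This is the route taken by \citet{ABDF24} for joint ads. To reach
$\sqrt T$, \citet{DDFS26} prove that the grid mechanisms of each dyadic scale
form an $L^1$-net for profit, which requires controlling payment errors row by
row and column by column. They then arrange the nets in a tree, run a copy of
\hedge with recursively defined rewards at each internal node, and combine the
copies by algorithmic chaining \citep{CGGG17}. We need none of these steps.

\xhdr{Learning on Edges.} Suppose that the profit of every path in round $t$ is
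the sum of rewards $g^t_e\le 1$ on its edges. Regularizing by the entropy of the
\emph{edge} marginals $w^t_e$ gives regret at most
\[
    2n\log(n+1)+\sum_{t}\sum_e w^t_e\,(g^t_e)^2,
    \qquad\text{where }\sum_e w^t_e=2n.
\]
The natural choice of rewards assigns each payment to the edge that determines
it, in the row or column of the valuation pair. A typical edge then receives a
reward of constant size with probability about $1/n$. Even with a tuned learning
rate, this leads back to $T^{2/3}$.

\xhdr{Spreading the Profit.} The rewards are not unique, and our one new step is
to choose them better. A trade occurs exactly when the path crosses the quadrant
south-east of the valuation pair. Seen from that point, the crossing sweeps a
right angle. We credit each edge, roughly, with the part of this angle that it
covers. An edge $k$ steps away receives $O(1/k)$, and only $O(k)$ tiles are $k$
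steps away from a given edge. Hence every edge satisfies
\[
    \E{(g^t_e)^2}\lesssim \frac1{\sigma n^2}\sum_{k\le 2n}k\cdot\frac1{k^2}
    \approx\frac{\log n}{\sigma n^2}.
\]
The regret is then $O\big((n+\frac{T}{\sigma n})\log n\big)$, and
$n\approx\sqrt T$ gives the desired rate.

\subsection{Additional Related Work}

\xhdr{Learning Mechanisms.} The description of mechanisms by paths, the inner
approximation in Lemma~\ref{lem:round}, and the idea of writing revenue as a sum
over edges all appear in \citet{ABDF24}. Our contribution is the particular
decomposition in Definition~\ref{def:rewards} and its second-moment bound.
\citet{BDFL26} and \citet{CLM26} study profit when the broker is limited to
posted prices, a problem with a smaller benchmark and weaker feedback.

\xhdr{Online Shortest Paths.} \flow is the Component Hedge algorithm of
\citet{KWK10}, written in follow-the-regularized-leader form, and
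Lemma~\ref{lem:ftrl} is its standard analysis; see also \citet{ABL14}. Moving
reward between edges without changing the value of any path is known as
potential-based shaping \citep{NHR99}. \citet{JHL21} use such shifts to reduce the
second-order term of a regret bound. Our angular shares are the values of the
P\'olya urn flow, a classical tool for bounding effective resistance in the
planar grid \citep[Chapter~9]{LPW09}.

\xhdr{Smoothed Online Learning.} General guarantees against smooth adversaries
are known in terms of the VC or fat-shattering dimension
\citep{HRS24,BDGR22,VBRS26}. They do not apply directly here, because the profit
functions have infinite fat-shattering dimension \citep[Appendix~A]{DDFS26}.

\section{Model and Preliminaries}

We use the model of \citet{DDFS26}. A valuation pair is a point
$v=(v_s,v_b)\in[0,1]^2$, with the seller on the horizontal axis. The class $\cM$
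of dominant-strategy incentive compatible and individually rational mechanisms
has the following standard description, which we take as its definition.

\begin{definition}[Mechanisms]
A mechanism $M\in\cM$ is given by a closed region $A\subseteq[0,1]^2$ that is
\emph{monotone}: if $(x,y)\in A$, then $[0,x]\times[y,1]\subseteq A$. When
$v\in A$, the agents trade, the seller receives $p=\max\{x:(x,v_b)\in A\}$, the
buyer pays $q=\min\{y:(v_s,y)\in A\}$, and $\prof(M,v)=q-p\in[-1,1]$. When
$v\notin A$, the profit is $0$.
\end{definition}

\begin{definition}[Smoothness]
For $\sigma\in(0,1]$, a random point of $[0,1]^2$ is \emph{$\sigma$-smooth} if it
lies in each Borel set $B$ with probability at most $\mathrm{area}(B)/\sigma$.
\end{definition}

\xhdr{Protocol and Regret.} The adversary fixes the laws of independent
$\sigma$-smooth points $v^1,\dots,v^T$. In round $t$, the learner picks
$M^t\in\cM$, possibly at random, and then observes $v^t$. Its regret $R_T$ is the
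supremum, over adversaries and over $M\in\cM$, of
\[
    \sum_{t=1}^T\E{\prof(M,v^t)-\prof(M^t,v^t)}.
\]
Logarithms are natural, so our bounds also hold in base $2$. As is implicit in
\eqref{eq:target}, we assume $T\ge2$.

\section{The Path Mechanisms}

Fix an integer $n\ge2$ and cut the unit square into $n^2$ closed square
\emph{tiles}. Their corners are the \emph{nodes}. Their sides, directed rightward
or upward, form the set $E$ of $2n(n+1)$ \emph{edges}. A \emph{path} always means
a directed path from $(0,0)$ to $(1,1)$, so it has $2n$ edges. A point is
\emph{generic} if it lies on no grid line. Smooth points are generic almost
surely.

\begin{definition}[Path Mechanisms]
For a path $\pi$, the mechanism $M_\pi\in\cM$ has as its region $A_\pi$ the union
of the rectangles $[0,x]\times[y,1]$ over the nodes $(x,y)$ of $\pi$.
\end{definition}

We only need a one-sided approximation of $\cM$ by paths, and for this the
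payments require no estimate.

\begin{lemma}[Rounding]\label{lem:round}
For every $M\in\cM$ there is a path $\pi$ such that
$\E{\prof(M,v)-\prof(M_\pi,v)}\le \frac{2}{\sigma n}$ for every $\sigma$-smooth
$v$.
\end{lemma}

\begin{proof}
The tiles contained in the region $A$ of $M$ form a staircase. Let $\pi$ be the
path that has exactly these tiles on its north-west side, and let $v$ be generic.
If $v\notin A$, neither mechanism trades. If $v\in A_\pi$, both trade, and
$M_\pi$ earns at least as much as $M$, because shrinking a region can only raise
$q$ and lower $p$.

In the remaining case the difference in profit is at most $1$, and the tile of
$v$ has its north-west corner in $A$ and its south-east corner outside $A$. By
monotonicity, each of the $2n-1$ diagonals of tiles running from north-west to
south-east contains at most one such tile. Each tile has probability at most
$1/(\sigma n^2)$.
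\end{proof}

We now split the profit among the edges; see Figure~\ref{fig:path}. Given a
generic $v$, let $(s,b)$ be the north-west corner of its tile. We index nodes
relative to this corner, writing
\[
    [i,j]=\Big(s+\frac in,\ b-\frac jn\Big).
\]
The nodes south-east of $v$ are those with $i,j\ge1$. We call them \emph{inner},
and we call an edge \emph{active} if it has an inner endpoint. Thus the active
edges are
\begin{equation}\label{eq:active}
    [i-1,j]\to[i,j]\quad\text{and}\quad[i,j]\to[i,j-1],
    \qquad\text{for $[i,j]$ inner.}
\end{equation}
In place of the angle we use $\theta[i,j]=i/(i+j)$, which equals $0$ directly
below $(s,b)$ and $1$ directly to its right.

\begin{definition}[Edge Rewards]\label{def:rewards}
An active edge $e$ from node $u$ to node $u'$ has reward
\[
    g_e(v)=(b-s)\big(\theta(u')-\theta(u)\big)-\frac1n.
\]
All other edges have reward $0$. For non-generic $v$ we set $g(v)=0$.
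\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
  \fill[blue!8] (1.5,0) rectangle (6,4.5);
  \draw[gray!50] (0,0) grid (6,6);
  \foreach \x/\y in {1/2,2/2,3/2,3/3,4/3,4/4,4/5}
     \draw[densely dotted] (1,5)--(\x,\y);
  \draw[thick] (0,0)--(0,1)--(1,1)--(1,2);
  \draw[thick] (4,5)--(5,5)--(5,6)--(6,6);
  \draw[line width=2pt,blue] (1,2)--(3,2)--(3,3)--(4,3)--(4,5);
  \fill (1,5) circle (2pt) node[above] {\small $(s,b)$};
  \fill (1,2) circle (2pt) node[left] {\small $(s,q)$};
  \fill (4,5) circle (2pt) node[above] {\small $(p,b)$};
  \fill[red] (1.5,4.5) circle (2.5pt) node[right] {\small $v$};
\end{tikzpicture}
\caption{The inner nodes lie in the shaded quadrant. The active edges of the path
(bold) lead from $(s,q)$ to $(p,b)$, and $\theta$ grows from $0$ to $1$ along
them.}
\label{fig:path}
\end{figure}

\begin{lemma}[Spreading the Profit]\label{lem:spread}
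For every path $\pi$ and generic $v$, we have
$\prof(M_\pi,v)=\sum_{e\in\pi}g_e(v)$.
\end{lemma}

\begin{proof}
By definition, $v\in A_\pi$ if and only if $\pi$ visits an inner node. If it
visits none, both sides are $0$. Otherwise its inner nodes are consecutive, since
$i$ never decreases and $j$ never increases along $\pi$. The first of them is the
first node of $\pi$ to the right of $v$, so its height is the buyer's price $q$,
and it is entered from $(s,q)$. The last of them is the last node of $\pi$ lower
than $v$, so its abscissa is the seller's price $p$, and it is followed by
$(p,b)$.

The active edges of $\pi$ therefore lead from $(s,q)$, where $\theta=0$, to
$(p,b)$, where $\theta=1$. There are $n(p-s)+n(b-q)$ of them, so their rewards
sum to
\[
    (b-s)-(p-s)-(b-q)=q-p.\qedhere
\]
\end{proof}

\begin{lemma}[Second Moment]\label{lem:moment}
For every edge $e$ we have $g_e\le1$ everywhere, and
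$\E{g_e(v)^2}\le\frac{9\log(2n)}{\sigma n^2}$ for every $\sigma$-smooth $v$.
\end{lemma}

\begin{proof}
Along the two edges in \eqref{eq:active}, $\theta$ increases by
\[
    \frac{j}{(i+j)(i+j-1)}\qquad\text{and}\qquad\frac{i}{(i+j)(i+j-1)},
\]
respectively. Both are at most $1/(i+j)$. As $|b-s|\le1$ and $1\le i,j\le n$,
either edge satisfies $g_e(v)\le1$ and
$|g_e(v)|\le\frac1{i+j}+\frac1n\le\frac3{i+j}$.

Now fix $e$. The pair $(i,j)$ with which $e$ appears in \eqref{eq:active}
determines the tile of $v$, so each pair occurs with probability at most
$1/(\sigma n^2)$. Fewer than $k$ pairs have $i+j=k$, and so
\[
    \E{g_e(v)^2}\le\frac1{\sigma n^2}\sum_{k=2}^{2n}k\cdot\frac9{k^2}
    \le\frac{9\log(2n)}{\sigma n^2}.\qedhere
\]
\end{proof}

\section{Flow Mechanism}

\xhdr{The algorithm: \flow.} Let $\one_\pi\in\{0,1\}^E$ be the indicator vector
of the path $\pi$, and let $\cK$ be the convex hull of these vectors. Each
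$w\in\cK$ is the vector of edge marginals of a random path, and
$\sum_e w_e=2n$. With $g^t=g(v^t)$ and $0\log0=0$, define the strictly concave
function
\[
    F_t(w)=\sum_{\tau<t}\ip{g^\tau}{w}-\sum_{e\in E}w_e\log w_e.
\]
The algorithm plays according to the maximizer of $F_t$. Its only parameter is
the grid size $n$.

\begin{algorithm}[ht]
\caption{\flow}
\begin{algorithmic}
\For{$t=1,\dots,T$}
  \State Let $w^t$ be the maximizer of $F_t$ over $\cK$
  \State Draw a path $\pi^t$ with edge marginals $w^t$, and propose $M^t=M_{\pi^t}$
  \State Observe $v^t$ and compute $g^t=g(v^t)$
\EndFor
\end{algorithmic}
\end{algorithm}

\xhdr{The analysis of \flow.} The next lemma is the usual bound for entropic
regularization. It uses nothing about the rewards except $g^t_e\le1$.

\begin{lemma}[Regret on Paths]\label{lem:ftrl}
For every sequence of valuations and every path $\pi$,
\[
    \sum_{t=1}^T\ip{g^t}{\one_\pi-w^t}
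    \le 2n\log(n+1)+\sum_{t=1}^T\sum_{e\in E}w^t_e\,(g^t_e)^2.
\]
\end{lemma}

\begin{proof}
All coordinates of $w^t$ are positive, because $\cK$ contains a positive vector
and $-x\log x$ has infinite slope at $0$. Write $w=w^{t+1}$. Optimality of $w^t$
gives $\ip{\nabla F_t(w^t)}{w-w^t}\le0$, and therefore
\begin{align*}
F_{t+1}(w)-F_t(w^t)
 &\le \ip{g^t}{w}+F_t(w)-F_t(w^t)-\ip{\nabla F_t(w^t)}{w-w^t}\\
 &=\sum_e\Big(w_e\log\frac{w^t_e\exp(g^t_e)}{w_e}+w_e-w^t_e\Big)\\
 &\le\sum_e w^t_e\big(\exp(g^t_e)-1\big) \tag{$\log x\le x-1$}\\
 &\le\ip{g^t}{w^t}+\sum_e w^t_e\,(g^t_e)^2. \tag{$\exp(x)\le1+x+x^2$ for $x\le1$}
\end{align*}
Summed over $t$, the left side telescopes to $F_{T+1}(w^{T+1})-F_1(w^1)$. The
first term is at least $F_{T+1}(\one_\pi)=\sum_t\ip{g^t}{\one_\pi}$. The
$2n(n+1)$ coordinates of $w^1$ have mean $1/(n+1)$, so Jensen's inequality gives
$F_1(w^1)\le2n\log(n+1)$.
\end{proof}

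\begin{theorem}\label{thm:main}
For every $T\ge2$, the algorithm \flow with $n=\lceil2\sqrt T\rceil$ satisfies,
simultaneously for all $\sigma\in(0,1]$,
\[
    R_T\le\frac{16}{\sigma}\sqrt T\log T.
\]
With $n=\lceil2\sqrt{T/\sigma}\rceil$ it satisfies
$R_T\le16\sqrt{T/\sigma}\,\log\big(6\sqrt{T/\sigma}\big)$.
\end{theorem}

\begin{proof}
Fix $M\in\cM$ and let $\pi$ be the path from Lemma~\ref{lem:round}. Given the
first $t-1$ rounds, $w^t$ is fixed, while $v^t$ is $\sigma$-smooth and independent
of $\pi^t$. Lemma~\ref{lem:spread} thus gives
\[
    \E{\prof(M_\pi,v^t)-\prof(M^t,v^t)}=\E{\ip{g^t}{\one_\pi-w^t}},
\]
and Lemma~\ref{lem:moment}, together with $\sum_ew^t_e=2n$, gives
$\mathbb E\big[\sum_e w^t_e(g^t_e)^2\big]\le\frac{18\log(2n)}{\sigma n}$. By
Lemmas~\ref{lem:round} and~\ref{lem:ftrl},
\begin{equation}\label{eq:final}
    R_T\le\frac{2T}{\sigma n}+2n\log(n+1)+\frac{18\,T\log(2n)}{\sigma n}
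    \le\Big(2n+\frac{20\,T}{\sigma n}\Big)\log(2n).
\end{equation}

It remains to substitute $n$. The first choice has $2\sqrt T\le n\le3\sqrt T$. If
$T\ge36$, then $2n\le T$, and \eqref{eq:final} is at most
$(6+10/\sigma)\sqrt T\log T$. If $2\le T<36$, then $\sqrt T\le8\log T$, and the
trivial bound $R_T\le2T$ suffices. The second choice has
$2\sqrt{T/\sigma}\le n\le3\sqrt{T/\sigma}$, and its bound follows directly from
\eqref{eq:final}.
\end{proof}

The proof uses smoothness only conditionally on the past. The theorem therefore
also holds, with the same definition of regret, when the adversary chooses the
law of $v^t$ after seeing the first $t-1$ rounds.

\section{From Bilateral Trade to Joint Ads}

In the joint ads problem \citep{ABDF24}, two buyers with values $(v_1,v_2)$ are
either both served or both rejected. The allocation region is closed under
increasing either value. When served, each buyer pays the lowest bid that would
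have kept the pair in the region, and the revenue is the sum of the two payments.
\citet{DDFS26} obtain regret $\frac{160}{\sigma}\sqrt T\log T$ through a reduction
to bilateral trade. Our proof applies directly.

\begin{corollary}\label{cor:ads}
Both bounds of Theorem~\ref{thm:main} are achievable for revenue in repeated
joint ads against a $\sigma$-smooth adversary.
\end{corollary}

\begin{proof}
The reflection $v=(1-v_1,v_2)$ preserves smoothness and turns the allocation
regions into those of $\cM$. The revenue of a trade becomes $1+q-p\in[0,2]$, so
Lemma~\ref{lem:round} holds with $4$ in place of $2$. In
Definition~\ref{def:rewards}, replace $b-s$ with $1+b-s\in[0,2]$. The sum in
Lemma~\ref{lem:spread} then equals the revenue. An active reward is now a
difference of two numbers in $[0,2/(i+j)]$, so Lemma~\ref{lem:moment} holds with
$4$ in place of $9$. The constants $2$ and $18$ of the two terms involving $T$ in
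\eqref{eq:final} become $4$ and $8$, and the rest of the proof is unchanged.
\end{proof}

\section{Conclusion and Future Directions}

The $\sqrt T$ rate against a smooth adversary follows from a standard
shortest-path learner on a single grid. By Lemma~\ref{lem:spread}, $\ip{g^t}{w}$
is just the expected profit of a random path with marginals $w$. The iterates of
\flow thus do not depend on how profit is split among edges, and the split
matters only in the analysis. We do not know whether $\sqrt{1/\sigma}$ is the
right dependence on smoothness, or whether the factor $\log T$ is necessary.

\appendix

\section{On the Running Time}\label{app:time}

This appendix is not needed for Theorem~\ref{thm:main}. Since the grid is
acyclic, $\cK$ is the polytope of unit flows from $(0,0)$ to $(1,1)$, and it is
described by $O(n^2)$ linear constraints. To sample a path with marginals
$w\in\cK$, start at $(0,0)$ and leave each node along an edge chosen with
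probability proportional to its flow. By induction in topological order, each
edge $e$ is used with probability $w_e$.

Maximizing $F_t$ over $\cK$ is an explicit convex program. The ellipsoid method
\citep{GLS88} finds $\hat w\in\cK$ with $F_t(\hat w)\ge F_t(w^t)-\gamma$ in time
polynomial in $n$, $T$, and $\log(1/\gamma)$. All coordinates in $\cK$ are at most
$1$, so $F_t$ is $1$-strongly concave and $\|\hat w-w^t\|_2\le\sqrt{2\gamma}$.
Moreover, $\|g^t\|_2\le\frac32\sqrt{|E|}\le3n$. For $\gamma=1/(18n^2T^2)$, playing
$\hat w$ in place of $w^t$ therefore changes the expected profit of the round by
at most $1/T$. The functions $F_t$ depend only on the valuations, so these errors
do not propagate, and the regret grows by at most $1$. In particular, the
polynomial-time implementation with $n=\lceil2\sqrt T\rceil$ still satisfies
\eqref{eq:target}.

\end{document}
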